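# What a seller can learn from strategic bidders in repeated truthful auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller who tunes her auction on past bids invites the bidders to distort them. Against the Myerson auction, they can bring her revenue down to that of a first price auction. We ask what she obtains by committing to the best possible way of learning, when the bidders are as patient as she is and their value distributions are private.

We characterize the learning policies that keep repeated truthful auctions truthful. With symmetric bidders, such a policy can learn the Myerson auction of every distribution if and only if there are at least three bidders. With asymmetric bidders, none of them dominant, the seller can learn the best anonymous auction, and no dynamic mechanism guarantees more for the same aggregate demand. If these bidders are regular, the best guarantee of a truthful policy is exactly a fraction $\gamma^*\approx0.663$ of Myerson's revenue. No dynamic mechanism of any kind guarantees more than $e^{-1/e}\approx0.692$.

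## 1 Introduction

Ad exchanges sell a stream of similar slots to the same advertisers and record every bid. It is tempting to estimate each advertiser's value distribution from this record and to run the auction of Myerson [17] on the estimates. Abeille, Calauzènes, El Karoui, Nedelec and Perchet [1] showed that symmetric bidders then have a shading equilibrium with the payoffs of a first price auction without reserve. Tang and Zeng [19] proved that the two games are strategically equivalent. The advice of [1] is to go back to first price auctions, or at least to reserves that are anonymous and fixed.

These results concern particular ways of learning, and leave open what the best one achieves. Against a single patient buyer, learning does not help in the worst case [4, 6]. With several bidders, approximately truthful learning is possible when they are impatient or when each takes part in few rounds [2, 15]. The work closest to ours is that of Kanoria and Nazerzadeh [14]. They set each bidder's reserve from the bids of the others, and recover Myerson's revenue when patient bidders share a regular distribution, with a small loss when their distributions are close. For arbitrary distributions, Deng et al. [8] use entry fees and obtain guarantees relative to welfare and to second price revenue, with factors logarithmic in the number of bidders.

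The observation behind this paper is that a truthful auction charges nothing, to first order, for a small lie. It therefore cannot offset any effect of today's bid on tomorrow's prices. We deduce that a policy is truthful exactly when the total of the offers made to a bidder ignores her own bids (Theorem 1).

We then determine what can still be learned:

- Three symmetric bidders suffice to learn the Myerson auction of any distribution, and two do not (Theorem 3).
- In an asymmetric market without a dominant bidder, the seller can learn the optimal auction for the pooled demand. This is optimal even among mechanisms that use entry fees, quotas or non-truthful bidding (Theorem 4).
- For regular bidders, we compute the exact loss of truthful policies relative to Myerson's revenue. We locate the best guarantee of arbitrary mechanisms to within five percent (Theorem 7).

Section 2 fixes the model and Section 3 gives the characterization. Section 4 solves the seller's problem. Two technical lemmas are proved in the Appendix.

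## 2 Setting

There are $K$ bidders and $T$ rounds, with one item per round. The values $X_{it}\in[0,1]$ are independent, and $X_{it}\sim F_i$. We call $F=(F_1,\dots,F_K)$ a *market* and write
$$q_i(y)=P(X_{it}\ge y),\qquad \Lambda(y)=\sum_i q_i(y).$$
The function $\Lambda$ is the *aggregate demand*. The letter $C$ denotes absolute constants.

### 2.1 Revenue benchmarks

In a *truthful auction*, a bidder's probability of winning $x(b)$ is nondecreasing in her bid $b$, for all bids of the others, and she pays $bx(b)-\int_0^b x$. The largest expected revenue of such an auction is $\mathrm{OPT}(F)$.

We use two facts from [17].

1. Suppose that a bidder of type $\theta$ receives an expected quantity $Q(\theta)$, worth $\theta Q(\theta)$ to her, and that no type gains by imitating another or by leaving. Then her expected payment is at most $E[\psi(\theta)Q(\theta)]$, where $\psi$ is the ironed virtual value.
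2. $\mathrm{OPT}(F)=E\max_i\psi_i^+$, where $\psi_i$ is the ironed virtual value of bidder $i$. No Bayesian incentive compatible, individually rational one-shot mechanism earns more.

The distribution $F_i$ is *regular* if its revenue curve $R_i(q)=q\sup\{y:q_i(y)\ge q\}$ is concave. Then $\psi_i$ is the slope of $R_i$ at a uniform quantile.

Our second benchmark forgets who is who. Let $R$ be the least concave nondecreasing function on $[0,\infty)$ with $R(0)=0$ and $R(\Lambda(y))\ge y\Lambda(y)$ for all $y\in(0,1]$. Let $n(z)$ be the length of $\{\lambda:R'(\lambda)>z\}$. The *anonymous revenue* is
$$A(\Lambda)=\int_0^\infty e^{-\lambda}R(\lambda)\,d\lambda=\int_0^1\big(1-e^{-n(z)}\big)\,dz .$$
Myerson's revenue for $K$ i.i.d. bidders drawn from $\frac1K\sum_iF_i$ is $\int_0^1(1-(1-n(z)/K)^K)\,dz$. It lies between $A$ and $A+1/K$, because
$$0\le e^{-n}-(1-n/K)^K\le 1/K\qquad(0\le n\le K).\tag{1}$$

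### 2.2 Examples of auctions and markets

**Level auctions** [16] are given by a finite set $Y\subset(0,1]$. Bids below $\min Y$ are discarded and the others are rounded down to $Y$. The highest level wins, ties are broken uniformly, and payments follow the formula above. For i.i.d. bidders with finite support, Myerson's auction is a level auction.

**Triangular distributions.** For $0<r\le v$, let $\mathrm{Tri}(v,r)$ have $q(y)=\min(1,r/y)$ for $y\le v$, and no mass above $v$. Its revenue curve is $\min(vq,r)$, so it is regular. Its virtual value is $v$ with probability $r/v$, and $0$ otherwise. Such distributions are the usual hard cases for anonymous pricing [3, 13].

**Diffuse markets.** A market is *$\eta$-diffuse* if
$$q_i(y)\le\eta\,(1+\Lambda(y))\qquad\text{for all } i \text{ and all } y\in[\eta,1].$$
Symmetric markets are $1/K$-diffuse. Any market in which each bidder's monopoly revenue is at most $\eta^2$ is $\eta$-diffuse. Beyond this condition, the distributions may be unrelated.

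### 2.3 The seller's problem under strategic bidders

Bidder $i$ knows $F_i$, learns $X_{it}$ in round $t$, and maximizes her undiscounted total utility. We write $\mathrm{Rev}$ for the seller's expected total revenue divided by $T$.

A *policy* chooses the truthful auction of each round as a function of all earlier bids and of the seller's random choices. Fix a bidder $i$ and let the others bid their values. Let $x_t(b;b_{<t})$ be her probability of winning round $t$ with bid $b$, after her own bids $b_{<t}=(b_1,\dots,b_{t-1})$. Put $u_t(v;b_{<t})=\int_0^v x_t(b;b_{<t})\,db$. Both functions depend on the market only through $F_{-i}$.

The policy is *truthful* if, for all $F,i,t,b_{<t}$ and $v$, the bid $b=v$ maximizes
$$u_t(b;b_{<t})+(v-b)\,x_t(b;b_{<t})+V_t(b).\tag{2}$$
Here
$$V_t(b)=E\sum_{s>t}u_s(X_{is};\,b_{<t},b,X_{i,t+1},\dots,X_{i,s-1})$$
is her continuation utility. If she observes more than her own bids, averaging her incentive constraints gives (2). The policies we construct remain truthful whatever she observes.

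A *dynamic mechanism* is any game to which the seller commits, with arbitrary messages and transfers, that allocates at most one item per round. We evaluate it under a prior that draws the $F_i$ independently. We allow any Bayes–Nash equilibrium in which every type $F_i$ has nonnegative expected utility.

## 3 Preserving incentive compatibility

**Theorem 1.** *A policy is truthful if and only if, for every $i$ and $F_{-i}$, there is a function $U$ such that*
$$\sum_{t=1}^T u_t(v;b_{<t})=U(v)\qquad\text{for all } v \text{ and all } b_1,\dots,b_{T-1}.\tag{3}$$
*In that case $\sum_t x_t(v;b_{<t})$ is a subgradient of $U$ at $v$, for every sequence of bids.*

**Interpretation.** A bidder's own bids may move offers from one round to another, but cannot change their total. The incentive to shade, found in [1] for the Myerson auction and for monopoly reserves, thus reflects a general obstruction. Any policy that uses her bids to change this total can be manipulated. The proof uses the envelope argument of Holmström [12] in each round.

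*Proof.* Let $(P_t)$ be the statement that $\sum_{s\ge t}u_s(v;b_{<s})$ does not depend on $b_t,\dots,b_{T-1}$. When it holds, call this sum $U_t(v;b_{<t})$. Note that $(P_T)$ always holds, and that $(P_1)$ is (3) and implies every $(P_t)$.

Each $X_{is}$ is independent of the earlier values. In $V_t$ we may therefore replace the first argument of every $u_s$ by a single fresh draw $W\sim F_i$. Under $(P_{t+1})$ this gives
$$V_t(b)=E\,U_{t+1}(W;b_{<t},b).\tag{4}$$

• **Sufficiency.** Under (3), $U_{t+1}(w;b_{<t},b)=U(w)-\sum_{s\le t}u_s(w;b_{<s})$ does not involve $b$. So $V_t$ is constant, and $b=v$ maximizes (2) because $x_t$ is nondecreasing.

• **Necessity.** Assume $(P_{t+1})$ and fix $b_{<t}$. By (2),
$$V_t(b)-V_t(v)\le u_t(v)-u_t(b)-(v-b)x_t(b)\le (v-b)\big(x_t(v)-x_t(b)\big).$$
The same bound holds with $v$ and $b$ exchanged. Summing over a partition of any subinterval of $[0,1]$ into $N$ equal steps shows that $V_t$ varies by at most $1/N$. Hence $V_t$ is constant.

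This holds for every $F_i$. Let $F_i$ tend to the point mass at $w$, along distributions of full support if one wishes. Since $U_{t+1}$ is Lipschitz in its first argument, (4) shows that $U_{t+1}(w;b_{<t},b)$ does not depend on $b$. This proves $(P_t)$, and backward induction gives $(P_1)$.

Finally, summing $u_t(w;b_{<t})\ge u_t(v;b_{<t})+(w-v)x_t(v;b_{<t})$ over $t$ gives the subgradient property. ∎

**Corollary 2.** *Let the $F_i$ be drawn independently from arbitrary priors, with means $\bar F_i$. For all $K$ and $T$, every truthful policy has $E\,\mathrm{Rev}\le\mathrm{OPT}(\bar F_1,\dots,\bar F_K)$. Equality is attained by repeating one fixed auction.*

*Proof.* Draw the market, run the policy, and select a round uniformly at random. The values in that round are independent, with laws $\bar F_i$.

Condition on $F$ and on bidder $i$ having value $v$ in that round. By Theorem 1, her expected utility is $U(v)/T$ and her probability of winning is a subgradient of $U/T$ at $v$. The function $U$ depends only on $F_{-i}$, which is independent of her value. Conditionally on $v$ alone, her utility is therefore $E\,U(v)/T$, and her probability of winning is a subgradient of this nonnegative convex function.

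The law of the outcome given the values is thus a Bayesian incentive compatible, individually rational mechanism for $\bar F$. It earns at most $\mathrm{OPT}(\bar F)$. Repeating Myerson's auction for $\bar F$ attains this bound. ∎

## 4 Optimal learning from strategic bidders

By Corollary 2, a truthful policy can only profit from what the bidders have in common. We now determine how much this is worth.

### 4.1 The case of symmetric bidders

**Theorem 3.**

1. *If $K\ge3$, then for every $T$ there is a truthful policy with $\mathrm{Rev}\ge\mathrm{OPT}-CKT^{-1/8}$ in every symmetric market.*
2. *If $K=2$, there is $c>0$ such that, for every $T$, every truthful policy has $\mathrm{Rev}\le\mathrm{OPT}-c$ in some symmetric market.*

**Discussion.** For regular distributions two bidders suffice [14], because only a reserve has to be learned. In general the seller must also learn which bids to pool. Each bidder's offers are set from the other's data, so two bidders may then be promised the same item. A third bidder lets the seller coordinate the offers. The rounding below is the consensus technique of Goldberg and Hartline [10].

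*Proof.*

• **Three or more bidders.** Put $m=\lceil T^{1/8}\rceil$ and $\delta=T^{-1/4}$, and draw $\xi$ uniformly in $[0,\delta)$. In round $t\ge2$, compute for each bidder $j$ the frequencies with which her past bids were at least $1/m,2/m,\dots,1$. Round them down to $\xi+\delta\mathbb Z$, replacing negative results by $0$. The rounded frequencies define a distribution on $\{0,1/m,\dots,1\}$. We say that $j$ *nominates* the optimal level auction for $K$ bidders with this distribution, chosen by a fixed rule.

If all bidders other than $i$ nominate the same auction, $i$ receives her allocation and payment in that auction, run on all current bids. Otherwise she receives nothing. Any two bidders treated in the first way face the auction nominated by a third, so the allocation is feasible. No bidder's treatment depends on her own past bids, so the policy is truthful.

Now let the market be symmetric. A given frequency is rounded differently from the true probability with probability at most $1/(2\delta\sqrt{t-1})$. Except with probability $Km/(2\delta\sqrt{t-1})$, everyone therefore nominates the auction obtained by rounding the true probabilities.

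Rounding values down to the grid lowers the ironed revenue curve at quantile $q$ by at most $q/m$, so it costs at most $1/m$. Rounding the probabilities moves each bidder's distribution on the grid by at most $m\delta$ in total variation. It therefore costs at most $2Km\delta$. Averaging over $t$ gives the claim.

• **Two bidders.** Let $G$ put masses $0.1,\,0.7,\,0.2$ on the values $0.49,\,0.5,\,1$. Its unironed virtual values are $0.4,\,5/14,\,1$. In the market $(G,G)$, let $g_1,g_2,g_3$ be the winning probabilities of the three values, averaged over rounds and bidders. Then
$$\mathrm{Rev}\le 2(0.04g_1+0.25g_2+0.2g_3),$$
subject to
$$g_1\le g_2,\qquad g_3\le0.9,\qquad 0.1g_1+0.7g_2+0.2g_3\le\tfrac12 .$$
The unique maximizer is $(0.4,0.4,0.9)$, and the level auction $\{0.49,1\}$ attains it.

Similarly, let $H$ be uniform on $\{0.493,0.496\}$, with virtual values $0.49$ and $0.496$. In the market $(H,H)$ the averaged winning probabilities satisfy $h_2\le3/4$ and $h_1+h_2\le1$, and revenue is maximal only at $h_2=3/4$. Hence, if a policy loses less than a small enough constant $c$ in both markets, then $g_1>0.39$ and $h_2>0.74$.

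Now consider the market $(H,G)$. Bidder 1 faces $G$, and her value always exceeds $0.49$. By the subgradient property in Theorem 1, she wins at least as often as she does with value $0.49$ in $(G,G)$. With probability $0.9$, the value of bidder 2 exceeds $0.496$. She then wins at least as often as she does with value $0.496$ in $(H,H)$.

Averaging with the market $(G,H)$, feasibility requires $g_1+0.9h_2\le1$. But $0.39+0.9\times0.74>1$. ∎

### 4.2 The case of asymmetric bidders

**Theorem 4.**

1. *For every integer $m\ge2$ there is a truthful policy such that, in every $\eta$-diffuse market with $\eta\le1/m$,*
$$\mathrm{Rev}\ge A(\Lambda)-C\Big(\frac1m+m\sqrt{\eta+1/T}\Big).$$
*A suitable $m$ makes the loss $O((\eta+1/T)^{1/4})$.*
2. *Let $\Lambda$ be any nonincreasing left-continuous function on $(0,1]$ with $0<M=\Lambda(0+)<\infty$. For each $K\ge M$ there is a prior on $M/K$-diffuse markets with the following properties. Their aggregate demand converges uniformly to $\Lambda$, in probability, as $K\to\infty$. For every $T$, every dynamic mechanism has $E\,\mathrm{Rev}\le A(\Lambda)+1/K$.*

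**Discussion.** No regularity is assumed. In a large market, $A(\Lambda)$ is exactly what the seller can guarantee for a given aggregate demand.

It can be far above the revenue of an auction without reserve. Suppose each bidder has value $1$ with probability $\varepsilon/K$, and $0$ otherwise. The second price auction earns at most $\varepsilon^2/2$, whereas $A=1-e^{-\varepsilon}$.

It can also be far below Myerson's revenue. In the markets of part 2, an informed seller extracts the whole surplus. For $\Lambda(y)=\min(1,\varepsilon/y)$ this surplus is of order $\varepsilon\ln(1/\varepsilon)$, while $A\le\varepsilon$.

The policy applies the idea of random sampling auctions [5, 11] to whole bid streams. To evaluate level auctions, take $Y=\{y_1<\dots<y_k\}$, put $y_0=0$ and $\Lambda(y_0)=\infty$, and define
$$P_Y(\Lambda)=\sum_{l=1}^k(y_l-y_{l-1})\,h\big(\Lambda(y_l),\Lambda(y_{l-1})\big),$$
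$$h(\lambda,\mu)=1-e^{-\lambda}-\lambda\int_0^1e^{-(1-u)\lambda-u\mu}\,du .$$

**Lemma 5.**

(a) *If $q_i\le\eta(1+\Lambda)$ on $Y$ for all $i$, with $\eta\le1/2$, then the level auction $Y$ earns at least $P_Y(\Lambda)-C\eta$.*

(b) *For nonincreasing $\Lambda,\Lambda'\ge0$, we have $|P_Y(\Lambda)-P_Y(\Lambda')|\le3\max_{y\in Y}\big|\ln\frac{1+\Lambda(y)}{1+\Lambda'(y)}\big|$.*

(c) *Some $Y\subset\{1/m,\dots,1\}$ has $P_Y(\Lambda)\ge A(\Lambda)-1/m$.*

The proof is in Appendix A. For the converse we use a standard bound from dynamic mechanism design [9, 18].

**Lemma 6.** *Let $X_{it}=\theta_iZ_{it}$. The scales $\theta_i>0$ are i.i.d. with ironed virtual value $\psi$, and the $Z_{it}\ge0$ are i.i.d. and independent of the scales. Then every dynamic mechanism has $E\,\mathrm{Rev}\le E\max_i\psi(\theta_i)^+Z_{i1}$.*

*Proof.* Let $Q_i(\theta)=E[\sum_tZ_{it}\mathbf 1\{i\text{ wins round }t\}\mid\theta_i=\theta]$. Type $\theta$ can recover $Z_{it}$ from her value and play as type $\theta'$ would with value $\theta'Z_{it}$. She then obtains a gross utility $\theta Q_i(\theta')$ and makes the payments of $\theta'$. By the first fact in Section 2.1, her expected payment is at most $E[\psi(\theta_i)Q_i(\theta_i)]$. Sum over $i$ and use that each round has at most one winner. ∎

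*Proof of Theorem 4.*

• **The policy.** Put each bidder in a *panel* independently with probability $1/m$. Panel members bid but never win. In round $t\ge2$, compute
$$\widehat\Lambda(y)=\frac m{t-1}\sum_{i\in\text{panel}}\ \sum_{s<t}\mathbf 1\{b_{is}\ge y\}.$$
Among the other bidders, run the level auction $\widehat Y\subset\{1/m,\dots,1\}$ that maximizes $P_Y(\widehat\Lambda)$. No bidder's treatment depends on her own past bids, so the policy is truthful.

• **Its revenue.** We may assume $\eta\le1/4$, since the bound is otherwise trivial. Let $\Lambda^\circ$ be the aggregate demand of the bidders outside the panel. At each grid point, $\sum_iq_i^2\le\eta(1+\Lambda)^2$. It follows that:

- $\widehat\Lambda$ has mean $\Lambda$ and variance at most $m(\eta+\frac1{t-1})(1+\Lambda)^2$;
- $\Lambda-\Lambda^\circ$ has mean $\Lambda/m$ and variance at most $\eta(1+\Lambda)^2/m$.

Let $D$ be the maximum over the grid of $(|\widehat\Lambda-\Lambda|+|\Lambda^\circ-\Lambda|)/(1+\Lambda)$. Bounding the maximum of $m$ centered terms by the root of the sum of their squares gives
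$$E\,D\le m\sqrt{\eta+\tfrac1{t-1}}+\tfrac1m+\sqrt\eta .$$

If $D\le1/2$, then $q_i\le2\eta(1+\Lambda^\circ)$ on the grid, and both $|\ln\frac{1+\widehat\Lambda}{1+\Lambda}|$ and $|\ln\frac{1+\Lambda^\circ}{1+\Lambda}|$ are at most $2D$. By Lemma 5, the expected revenue of round $t$, given the panel and the past, is at least
$$P_{\widehat Y}(\Lambda^\circ)-C\eta\ \ge\ \max_YP_Y(\widehat\Lambda)-12D-C\eta\ \ge\ A(\Lambda)-\tfrac1m-18D-C\eta .$$
If $D>1/2$, the last expression is negative, so it is still a lower bound. Taking expectations and averaging over $t$ proves part 1.

• **The converse.** Apply Lemma 6 with $P(\theta\ge y)=\Lambda(y)/M$, and with $Z$ equal to $1$ with probability $M/K$ and to $0$ otherwise. Every realized market is $M/K$-diffuse. Its aggregate demand is $\frac MK\#\{i:\theta_i\ge y\}$, which converges uniformly to $\Lambda$ by the Glivenko–Cantelli theorem. For $z>0$ we have $P(\psi(\theta)Z>z)=n(z)/K$. By (1), the bound of Lemma 6 is at most $A(\Lambda)+1/K$. ∎

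Panel members are indifferent between all bids. To make truthful bidding strictly optimal for everyone, replace the auction, with a small fixed probability, by an offer to a random bidder at a uniform price.

### 4.3 Explicit constants for regular bidders

Define
$$I(\tau)=\int_0^\infty e^{-\lambda}\Big(1+\frac\lambda\tau\Big)^{\tau}d\lambda,\qquad \gamma^*=\min_{\tau>0}\frac{1+\tau}{\tau+I(\tau)} .$$
The ratio tends to $1$ as $\tau\to0$ and as $\tau\to\infty$, and equals $2/3$ at $\tau=1$. So the minimum is attained. Numerically, $\gamma^*\approx0.663$.

**Theorem 7.**

1. *In every regular $\eta$-diffuse market, the policy of Theorem 4 has $\mathrm{Rev}\ge\gamma^*\mathrm{OPT}-O((\eta+1/T)^{1/4})$.*
2. *For every $\gamma>\gamma^*$ there is $c>0$ with the following property. For all $\eta$ and $T$, and all $K$ large enough given $\eta$, every truthful policy has $\mathrm{Rev}\le\gamma\,\mathrm{OPT}-c$ in some regular $\eta$-diffuse market.*
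3. *For every $\gamma>e^{-1/e}$ there is $c>0$ with the following property. For every $\eta$ there is a prior on regular $\eta$-diffuse markets under which, for every $T$, every dynamic mechanism has $E\,\mathrm{Rev}\le\gamma\,E\,\mathrm{OPT}-c$.*

**Discussion.** The loss persists however many rounds are played and however small each bidder is. The hard markets of Theorem 4 are irregular, so parts 2 and 3 need different ones. In part 3 the bidders differ only in scale. The manipulation that no mechanism can prevent there is the linear shading studied in [1].

Part 1 follows from Theorem 4 and the next lemma, which is proved in Appendix B.

**Lemma 8.** *Every regular $\eta$-diffuse market satisfies $A(\Lambda)\ge\gamma^*\mathrm{OPT}-C\sqrt\eta$.*

*Proof of parts 2 and 3.* We work with values in $[0,L]$ and divide them by $L$ at the end. After this division, both constructions have $q_i(y)\le M/(Ky)$, for a constant $M$ defined below. They are therefore $\eta$-diffuse once $K\ge M/\eta^2$. The constants $M$ and $L$ depend only on $\gamma$.

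• **Truthful policies.** Fix $\tau>0$ and $1<y_1<L$, and put $M=\tau y_1/(y_1-1)$. Draw $v_i\in[y_1,L]$ independently, with
$$M\,P(v_i\ge y)=\frac{\tau y}{y-1}\qquad(y_1\le y\le L),$$
and let $F_i=\mathrm{Tri}(v_i,M/K)$.

The tail $\bar q$ of the mean distribution satisfies $K(y-1)\bar q(y)\le\tau$ for every $y$. A truthful auction offers each bidder a random posted price, independent of her value. In the market $\bar F$, her expected payment therefore exceeds her probability of winning by at most $\tau/K$. So $\mathrm{OPT}(\bar F)\le1+\tau$, and Corollary 2 gives $E\,\mathrm{Rev}\le1+\tau$.

Under the prior, the virtual values $\psi_i$ are i.i.d. For $y_1\le y<L$,
$$K\,P(\psi_i>y)=M\,E\frac{\mathbf 1\{v_i>y\}}{v_i}=\sigma(y)+\tau\ln\frac L{L-1},$$
where $\sigma(y)=\frac\tau{y-1}-\tau\ln\frac y{y-1}$. Also $E\,\mathrm{OPT}\ge\int_0^L(1-e^{-KP(\psi_i>y)})\,dy$. As $y_1\downarrow1$ and then $L\to\infty$, this lower bound tends to
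$$\tau+1+\int_1^\infty(1-e^{-\sigma(y)})\,dy=\tau+I(\tau).$$
The term $\tau$ comes from the additive constant, which is asymptotic to $\tau/L$ and is integrated over $[0,L]$. For the equality, integrate by parts and substitute $y=1+\tau/\lambda$. This gives $\sigma=\lambda-\tau\ln(1+\lambda/\tau)$ and $y\,d\sigma=d\lambda$.

With the minimizing $\tau$, we can thus fix $y_1$ and $L$ so that $E[\gamma\,\mathrm{OPT}-\mathrm{Rev}]$ is at least a positive constant. Some market in the support of the prior then satisfies the claim.

• **All dynamic mechanisms.** Put $\alpha=1/e$ and $\beta=1/(1-\alpha)$. Let $\theta\in[1,L]$ have $P(\theta\ge t)=t^{-\beta}$, and let $Z\sim\mathrm{Tri}(1,M/K)$. Then $F_i=\mathrm{Tri}(\theta_i,\theta_iM/K)$ is regular, and its virtual value is $\theta_i$ with probability $M/K$.

We use the identity $\int_0^\infty(1-e^{-ay^{-\beta}})\,dy=a^{1/\beta}\Gamma(\alpha)$. It gives
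$$E\,\mathrm{OPT}\ge\int_1^L\big(1-e^{-My^{-\beta}}\big)dy\ge M^{1/\beta}\Gamma(\alpha)-1-\frac{ML^{1-\beta}}{\beta-1}.$$

The virtual value of $\theta$ is $\psi(t)=\alpha t$ for $t<L$, and $\psi(L)=L$. For $y<L$, we have $E[\psi\mathbf 1\{\psi>y\}]=t^{1-\beta}$ with $t=\min(L,\max(1,y/\alpha))$. Therefore
$$K\,P(\psi Z>y)\le\frac My\,E[\psi\mathbf 1\{\psi>y\}]\le\begin{cases}M\alpha^{\beta-1}y^{-\beta},&y\le\alpha L,\\[2pt] ML^{1-\beta}/y,&\alpha L<y<L.\end{cases}$$
Lemma 6 and (1) now yield
$$E\,\mathrm{Rev}\le\alpha^\alpha M^{1/\beta}\Gamma(\alpha)+ML^{1-\beta}+L/K .$$
Take $M$ large, then $L$ large, then $K$ large. Since $\alpha^\alpha=e^{-1/e}$, the claim follows. ∎

### 4.4 Beyond truthful policies and future work

For unrestricted mechanisms in regular markets, we have only located the best guarantee between $\gamma^*$ and $e^{-1/e}$. Theorem 1 does not apply to such mechanisms, nor to policies that are only approximately truthful. We have not optimized the rates in Theorems 3 and 4.

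The converses assume that each distribution is private. If the bidders know one another's distributions, the seller can ask each about the others [7]. The positive results concern the truthful equilibrium and do not address collusion.

## 5 Conclusion

The advice of [1] has two parts: treat bidders anonymously, and do not adapt to their bids. For truthful policies, the second part is exactly right when the seller's uncertainty is independent across bidders. Otherwise she can do better by learning about each bidder from the others.

The first part is right in large markets, in a strong sense. For a given aggregate demand, no dynamic mechanism guarantees more than the best anonymous auction, and a truthful policy can learn that auction. With regular bidders, every mechanism can be made to lose more than 30% of Myerson's revenue. Anonymous learning loses less than 34% as the market and the horizon grow.

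# APPENDIX

## A Level auctions: proof of Lemma 5

**(a)** Let $x_{i,l}$ be the probability that $i$ wins when she is at level $l$, with $x_{i,0}=0$. Her expected payment is $\sum_ly_lq_i(y_l)(x_{i,l}-x_{i,l-1})$. Summing by parts, the revenue equals
$$\sum_{l=1}^k(y_l-y_{l-1})\Big[P\big(\max_iX_{it}\ge y_l\big)-\sum_iq_i(y_l)\,x_{i,l-1}\Big].$$
The probability is at least $1-e^{-\Lambda(y_l)}$.

For $l\ge2$, put $z_j(u)=(1-u)q_j(y_l)+uq_j(y_{l-1})$ and $\nu(u)=\sum_jz_j(u)$. Breaking ties with independent uniform labels gives
$$x_{i,l-1}=\int_0^1\prod_{j\ne i}(1-z_j(u))\,du\le\int_0^1e^{-\nu(u)+\eta(1+\nu(u))}\,du ,$$
because $z_i\le\eta(1+\nu)$. Since $\Lambda(y_l)\le\nu(u)$, the sum $\sum_iq_i(y_l)x_{i,l-1}$ exceeds $\Lambda(y_l)\int_0^1e^{-\nu(u)}du$ by at most
$$\sup_{\nu\ge0}\ \nu e^{-\nu}\big(e^{\eta(1+\nu)}-1\big)\le C\eta .$$
The weights $y_l-y_{l-1}$ sum to at most $1$, which proves (a).

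**(b)** For $\lambda\le\mu$, write $\nu=(1-u)\lambda+u\mu$, so that $\nu\ge\lambda$ and $\nu\ge u\mu$. Differentiating gives
$$0\le(1+\lambda)\,\partial_\lambda h\le(1+\lambda)^2e^{-\lambda}\le2,$$
$$0\le(1+\mu)\,\partial_\mu h=\int_0^1\lambda(1+\mu)u\,e^{-\nu}du\le\sup_{\nu\ge0}\nu(1+\nu)e^{-\nu}\le1 .$$
The region $\lambda\le\mu$ is convex in the coordinates $\ln(1+\lambda)$ and $\ln(1+\mu)$, so we may integrate these bounds along a segment. The first term, $h(\lambda,\infty)=1-e^{-\lambda}$, obeys the first bound too. This proves (b).

**(c)** Define $R_m$ like $R$, using only the prices in the grid. Rounding a price down to the grid lowers it by at most $1/m$ and does not lower the demand. By concavity, $R_m(\lambda)+\lambda/m\ge R(\lambda)$.

Let $Y$ consist of the prices at the vertices of $R_m$. Write $\Lambda_l=\Lambda(y_l)$ and $\Lambda_{k+1}=0$, and let $e_l$ be the average of $e^{-\lambda}$ over $[\Lambda_{l+1},\Lambda_l]$. The summation by parts used in (a) gives
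$$P_Y(\Lambda)=\sum_l\big(R_m(\Lambda_l)-R_m(\Lambda_{l+1})\big)e_l=\int_0^\infty e^{-\lambda}R_m'(\lambda)\,d\lambda\ge A(\Lambda)-\frac1m .\qquad∎$$

## B Regular markets: proof of Lemma 8

Put $N=\eta^{-1/2}$ and $\delta=2\sqrt\eta$. We may assume $\delta\le1/2$. With the convention $\sup\emptyset=0$, let
$$y_0=\max\big(\eta,\ \sup\{y:\Lambda(y)\ge N\}\big),\qquad \widetilde R(\lambda)=\max(R(\lambda),y_0\lambda).$$
For $y>y_0$, diffuseness gives $q_i(y)\le\delta$. By concavity,
$$R(\lambda)\ge y\min(\lambda,\Lambda(y))\qquad\text{for all }y\in(0,1].\tag{5}$$
If $y_0>\eta$, then $\Lambda(y_0)\ge N$ by left continuity. In either case,
$$\widetilde R(\lambda)\le R(\lambda)+\eta\lambda+(\lambda-N)^+.\tag{6}$$

### B.1 Rearranging the virtual values

Let $\sigma(z)=\sum_iP(\psi_i>z)$, and define
$$f(s)=\inf\{z\ge y_0:\sigma(z)\le s\},\qquad \rho(s)=\int_0^sf .$$
For $z\ge y_0$, each $p_i=P(\psi_i>z)$ is at most $\delta$, because a virtual value never exceeds the value. Hence
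$$e^{-\sigma(z)}-\prod_i(1-p_i)\le\sum_i\tfrac12p_i^2\,e^{p_i-\sigma(z)}\le\delta .$$
It follows that
$$\mathrm{OPT}\le\delta+y_0+\int_{y_0}^1(1-e^{-\sigma(z)})\,dz=\delta+\int_0^\infty\rho(s)e^{-s}\,ds .\tag{7}$$

### B.2 A geometric mean inequality

We claim that, for every $s>0$,
$$\widetilde R\big(\rho(s)/f(s)\big)\ge(1-\delta)\rho(s).\tag{8}$$
This is immediate if $f(s)=y_0$. Otherwise put $y=f(s)>y_0$.

The number $\rho(s)$ is the integral of the largest virtual values, of total mass $s$. So $\rho(s)=\sum_iR_i(a_i)$ for some quantiles $a_i\le P(\psi_i\ge y)\le q_i(y)\le\delta$ with sum $s$. The curve $R_i$ is concave and $R_i(1)\ge0$. Hence
$$yq_i(y)=R_i(q_i(y))\ge(1-q_i(y))R_i(a_i)\ge(1-\delta)R_i(a_i).$$
The equality holds because $R_i(q)/q$ is continuous on $(0,1)$. Summing over $i$ gives $y\Lambda(y)\ge(1-\delta)\rho(s)$, and (5) yields (8).

Since $\widetilde R$ is nondecreasing, (8) shows that the set $\{u:\widetilde R(u)<(1-\delta)\rho(s')\}$ has length at most $\rho(s')/f(s')$. We integrate this bound against $d\ln\rho(s')=f(s')\,ds'/\rho(s')$ over $(0,s)$. For all $\lambda,s>0$, we obtain
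$$\int_0^\lambda\ln\frac{(1-\delta)\rho(s)}{\widetilde R(u)}\,du\le s .\tag{9}$$

Let $\tau$ attain $\gamma^*$, and define
$$s(\lambda)=\int_0^\lambda\ln\frac{\tau+\lambda}{\tau+u}\,du=\lambda-\tau\ln\Big(1+\frac\lambda\tau\Big),\qquad s'(\lambda)=\frac\lambda{\tau+\lambda}.$$
Taking $s=s(\lambda)$ in (9) and applying Jensen's inequality,
$$(1-\delta)\rho(s(\lambda))\le(\tau+\lambda)\exp\Big(\frac1\lambda\int_0^\lambda\ln\frac{\widetilde R(u)}{\tau+u}\,du\Big)\le\frac{\tau+\lambda}\lambda\int_0^\lambda\frac{\widetilde R(u)}{\tau+u}\,du .$$
Multiply by $e^{-s(\lambda)}s'(\lambda)$ and integrate over $\lambda$. With
$$G(u)=\frac1{\tau+u}\int_u^\infty e^{-s(\lambda)}\,d\lambda ,$$
this gives $(1-\delta)\int\rho(s)e^{-s}ds\le\int G\widetilde R$. The function $G$ has finite moments, and $(\lambda-N)^+\le\lambda^2/N$. By (6) and (7), we conclude that
$$\mathrm{OPT}\le\int_0^\infty G(u)R(u)\,du+C\sqrt\eta .\tag{10}$$

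### B.3 Using the concavity of the pooled revenue curve

Put $J=1/\gamma^*$. It remains to show that $\int GR\le J\int e^{-u}R$.

Note that $I(\tau)=\int e^{-s(\lambda)}d\lambda$ and that $\int e^{-s(\lambda)}s'(\lambda)\,d\lambda=1$. Fubini's theorem and an integration by parts give
$$\int(\tau+u)G(u)\,du=\int(\tau+\lambda)e^{-s(\lambda)}s'(\lambda)\,d\lambda=\tau+I(\tau)=J(1+\tau).$$
Fubini's theorem and differentiation under the integral give
$$\int G(u)\,du=\int e^{-s(\lambda)}\ln\Big(1+\frac\lambda\tau\Big)d\lambda=1+I'(\tau)=J .$$
The last equality is the first order condition for $\tau$. Thus $\Delta(u)=G(u)-Je^{-u}$ integrates to zero against every affine function.

Next, $e^uG(u)=\tau^{-\tau}B(z)/z$, where $z=\tau+u$ and $B(z)=\int_0^\infty e^{-t}(z+t)^\tau dt$. The derivative of $B(z)/z$ has the sign of $zB'-B$. This function is negative at $z=0$, and its derivative $zB''$ has the sign of $\tau-1$. So $e^uG(u)$ is either decreasing, increasing, or decreasing and then increasing. In particular, $\{\Delta<0\}$ is an interval.

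The function $\Delta$ is analytic and not identically zero. If it changed sign at most once, some affine function would have a positive integral against it. Hence $\Delta$ is negative on an interval $(u_1,u_2)$ with $0<u_1<u_2<\infty$, and nonnegative elsewhere.

Let $\ell$ be the affine function that agrees with $R$ at $u_1$ and $u_2$. By concavity, $R-\ell$ is nonnegative on $(u_1,u_2)$ and nonpositive elsewhere. Therefore
$$\int\Delta R=\int\Delta\,(R-\ell)\le0 .$$
Together with (10), this gives $\mathrm{OPT}\le A(\Lambda)/\gamma^*+C\sqrt\eta$. ∎
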